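\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Single-graph limits for fractal Gaussian networks\\ from one moment bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cai's theorem on estimating the parameter of a planar
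Gaussian multiplicative chaos from one geometric graph. The theorem identifies
the limits of an edge statistic and a median-degree statistic in almost every
environment, and gives uniform tail and risk bounds. The proof uses no
multifractal analysis. A joint moment bound for two chaos masses of one square,
combined with H\"older's inequality, determines the edge exponent. One
exponential moment of the degree statistic gives consistency, the tail bound and
the risk bound together. The argument also doubles the exponent in the tail
bound and does not need the covariance to be nonnegative.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A fractal Gaussian network is a random geometric graph whose vertices are drawn
from a Gaussian multiplicative chaos (GMC). The model is due to Ghosh,
Balasubramanian and Yang \cite{FGN}, who suggested estimating the chaos parameter
from the number of edges. Cai \cite[Theorem~1.1]{Cai} showed that this estimator
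is consistent exactly when $\gamma\le1$, and that an estimator based on the median
degree is consistent for all $\gamma<2$. That proof takes three results from
Bertacco's multifractal analysis \cite{Bertacco}: the $L^q$-spectrum, the
Hausdorff dimensions of the level sets of the local dimension, and exact
dimensionality. Covering and packing arguments carry them over to the graph, and
a separate argument gives the finite-sample bounds.

We prove the whole theorem without these three results. The facts about GMC that
we quote are its construction, Kahane's convexity inequality, and the finiteness
of total-mass moments for one reference kernel, all of which are also used in
\cite{Cai}. From them and the Cameron--Martin formula we derive a moment bound on
a single square, Lemma~\ref{lem:joint}. All almost sure scaling exponents then
come from Markov's inequality along dyadic scales. The results of \cite{Cai} on
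Monte Carlo calibration and simulator approximation concern different questions
and are not treated here.

\subsection{The model and its parameter}
\label{subsec:model}

Put $D=(0,1)^2$. Call a centered generalized Gaussian field \emph{admissible with
bound $B$} if it is defined on a neighborhood of $\overline D$ and has there the
covariance
\[
 \log\frac1{|x-y|}+g(x,y),\qquad
 g\text{ continuous},\qquad |g|\le B\text{ on }\overline D\times\overline D.
\]
Fix an admissible field $X$ with remainder $g_0$ and bound $B_0$. Its chaos
measures on $D$ are
\begin{equation}
 \mu_\gamma(\mathrm dx)=\lim_{\delta\downarrow0}
 e^{\gamma X_\delta(x)-\gamma^2\EE X_\delta(x)^2/2}\dd x,
 \qquad 0\le\gamma<2.
 \label{eq:gmc}
\end{equation}
The standard regularizations $X_\delta$ all have the same limit
\cite{Berestycki,Shamov}. We use convolution at scale $\delta$ with a fixed
smooth, compactly supported probability density. Set $M_\gamma=\mu_\gamma(D)$ and
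$\nu=\gamma^2/2$.

Fix $0<c\le1$. For real $n\ge1$, the vertices of $G_n$ form, given $\mu_\gamma$, a
Poisson process of intensity $n\mu_\gamma$. Vertices at $x$ and $y$ are joined,
independently over pairs, with probability
\[
 k_n(x,y)=e^{-|x-y|^2/r_n^2},\qquad r_n=cn^{-1/2}.
\]
The joint law of the environment and the graph is denoted by $\PP_{\nu,n}$.

\subsection{What the two statistics estimate}
\label{subsec:statistics}

Let $N_n$ and $E_n$ be the numbers of vertices and edges of $G_n$, and let $d_v$
be the degree of $v$. Let $m_n$ be the $\lceil N_n/2\rceil$-th smallest degree,
with $m_n=0$ if $N_n=0$. The statistics are
\begin{equation}
 T_E^0(G_n)=\frac{\log(E_n\vee1)}{\log(N_n\vee2)}-1,\qquad
 T_D(G_n)=\frac{2\log(1+m_n)}{\log(N_n\vee2)}.
 \label{eq:statistics}
\end{equation}
Since $1+m_n\le N_n\vee2$, the second lies in $[0,2]$. Given $0<\bar\nu<2$, put
$\widehat\nu_n=T_D(G_n)\wedge\bar\nu$. Finally, set
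\begin{equation}
 b(\nu)=\nu-(\gamma-1)_+^2=
 \begin{cases}
  \nu,&0\le\nu\le\tfrac12,\\
  2\sqrt{2\nu}-\nu-1,&\tfrac12<\nu<2.
 \end{cases}
 \label{eq:edge-map}
\end{equation}

\begin{theorem}
\label{thm:single}
Let $0\le\gamma<2$. For almost every $\mu_\gamma$, in probability conditionally on
$\mu_\gamma$,
\begin{equation}
 T_E^0(G_n)\longrightarrow b(\nu),\qquad T_D(G_n)\longrightarrow\nu
 \qquad(n\to\infty).
 \label{eq:main-limits}
\end{equation}
Let $0<\bar\nu<2$. Positive constants $A,\epsilon_0$ can be chosen in terms of
$B_0,c,\bar\nu$ alone so that, whenever $n\ge e$ and $0<\epsilon\le\epsilon_0$,
\begin{align}
 \sup_{0\le\nu\le\bar\nu}\PP_{\nu,n}(|\widehat\nu_n-\nu|>\epsilon)
 &\le Ae^{-\epsilon^2\log n/(32\bar\nu)},
 \label{eq:main-tail}\\
 \sup_{0\le\nu\le\bar\nu}\EE_{\nu,n}|\widehat\nu_n-\nu|^2
 &\le\frac A{\log n}.
 \label{eq:main-risk}
\end{align}
\end{theorem}

This contains \cite[Theorem~1.1]{Cai}. There the covariance is also assumed to be
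nonnegative, and the right side of \eqref{eq:main-tail} is replaced by the weaker
bound $A_1e^{-\epsilon^2\log n/(64\bar\nu)}+A_2/n$.

Several ideas in the proof come from earlier work. Testing $\mu_\gamma$ against a
second chaos $\mu_\beta$ of the same field is the method of
\cite[Theorem~4.1]{RhodesVargas} and \cite{Bertacco}, and goes back to work on
cascades such as \cite{Barral}. Those papers use it to find local dimensions at
$\mu_\beta$-typical points. Here it enters through one application of H\"older's
inequality to a finite sum, \eqref{eq:holder}. The upper bound in
Lemma~\ref{lem:quadratic} is the usual argument for the linear part of a scaling
exponent; see \cite{Molchan} for cascades. We keep three elementary computations
from \cite[Lemmas~3.1, 3.5 and~3.6]{Cai} and include their proofs: the edge
variance, the convolution estimate in Lemma~\ref{lem:cells}, and the fractional
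moments of a Poisson degree. The pathwise inequality \eqref{eq:pathwise} replaces
both treatments of the median in \cite{Cai}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Gaussian multiplicative chaos}
\label{subsec:gmc}

We quote three classical statements. For an admissible field $Y$, denote its chaos
by $\mu_\gamma^Y$ and put $M_\gamma^Y=\mu_\gamma^Y(D)$.

\begin{proposition}
\label{prop:existence}
If $Y$ is admissible, $0\le\gamma<2$ and $Q\subset D$ is a square, then
\[
 \int_Qe^{\gamma Y_\delta(x)-\gamma^2\EE Y_\delta(x)^2/2}\dd x
 \longrightarrow\mu_\gamma^Y(Q)\quad\text{in }L^1\qquad(\delta\downarrow0).
\]
In particular, $\EE\mu_\gamma^Y$ is Lebesgue measure.
\end{proposition}
\noindent\emph{Source.} \cite[Theorem~1.1]{Berestycki}.

\begin{proposition}
\label{prop:kahane}
Let $Y_1,Y_2$ be continuous centered Gaussian fields on $\overline D$ with
$\EE Y_1(x)Y_1(y)\le\EE Y_2(x)Y_2(y)$ for all $x,y$. If $F:[0,\infty)\to\R$ is
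convex and Lipschitz, then
\[
 \EE F\Bigl(\int_De^{Y_1(x)-\EE Y_1(x)^2/2}\dd x\Bigr)
 \le\EE F\Bigl(\int_De^{Y_2(x)-\EE Y_2(x)^2/2}\dd x\Bigr).
\]
\end{proposition}
\noindent\emph{Source.} Kahane \cite{Kahane}; apply
\cite[Theorem~2.1]{RhodesVargas} to Riemann sums.

\begin{proposition}
\label{prop:moments}
For $\rho\ge2$, the kernel $\log_+(\rho/|x-y|)$ is the covariance of a centered
Gaussian field $X^*$ on $\R^2$. For $0<\Gamma<2$ and every real $q<4/\Gamma^2$,
one has $\EE(M_\Gamma^{X^*})^q<\infty$.
\end{proposition}
\noindent\emph{Source.} \cite[Section~2.2.1 and
Theorems~2.11--2.12]{RhodesVargas}; see also
\cite[Propositions~3.5--3.6]{RobertVargas}.

\medskip
We also use the Cameron--Martin formula. If $(Z,(Y_i)_i)$ is a centered Gaussian
family, then under the probability with density $e^Z/\EE e^Z$ the family
$(Y_i-\Cov(Y_i,Z))_i$ has the original law of $(Y_i)_i$.

\subsection{Poisson identities}
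\label{subsec:poisson}

Let $\xi_\lambda$ be Poisson with mean $\lambda>0$. Summing the series gives
$\EE(1+\xi_\lambda)^{-1}\le\lambda^{-1}$ and
$\EE[(1+\xi_\lambda)^{-1}(2+\xi_\lambda)^{-1}]\le\lambda^{-2}$. Concavity and
subadditivity of $t\mapsto t^{|p|}$, and the inequality
$(j+1)(j+2)\le3(j\vee2)^2$, then give
\begin{equation}
 \EE(1+\xi_\lambda)^p\le\one\{p>0\}+\lambda^p\quad(|p|\le1),\qquad
 \EE(\xi_\lambda\vee2)^{-2}\le3\lambda^{-2}.
 \label{eq:poisson-moments}
\end{equation}

For a Poisson process $\Xi$ with finite intensity measure $\Lambda$ and $f\ge0$,
the Mecke formula \cite[Chapter~4]{LastPenrose} states that
\[
 \EE\sum_{\substack{x_1,\ldots,x_j\in\Xi\\\text{distinct}}}
 f\bigl(x_1,\ldots,x_j,\Xi\setminus\{x_1,\ldots,x_j\}\bigr)
 =\int\EE f(x_1,\ldots,x_j,\Xi)\dd\Lambda^{\otimes j}.
\]
Write $\mu=\mu_\gamma$ and define
\[
 \lambda_n(x)=n\int_Dk_n(x,y)\,\mu(\mathrm dy),\qquad
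 I_n(p)=n\int_D\lambda_n(x)^p\,\mu(\mathrm dx).
\]
By thinning, a vertex added at $x$ has a Poisson number of neighbors with mean
$\lambda_n(x)$. The case $j=1$ and \eqref{eq:poisson-moments} therefore give
\begin{equation}
 \EE\Bigl[\sum_v(1+d_v)^p\Bigm|\mu\Bigr]\le nM_\gamma\one\{p>0\}+I_n(p),
 \qquad|p|\le1.
 \label{eq:degree-sum}
\end{equation}
The case $j=2$ gives $e_n:=\EE(E_n\mid\mu)=I_n(1)/2$. Ordered pairs of edges with
two, one or no common vertices contribute $e_n$, $I_n(2)$ and $e_n^2$ to
$\EE(E_n^2\mid\mu)$, by the cases $j=2,3,4$. Hence
\begin{equation}
 \Var(E_n\mid\mu)=e_n+I_n(2).
 \label{eq:edge-variance}
\end{equation}

\section{Single-graph statistics}
\label{sec:proof}

Throughout, $\ell$ ranges over $\{2^{-k}:k\ge0\}$, and $\mathcal D_\ell$ is the
family of the $\ell^{-2}$ open dyadic squares of side $\ell$ in $D$. By
Proposition~\ref{prop:existence}, the grid lines almost surely carry no chaos
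mass. The deterministic constant $C$ may change from line to line, and $\asymp$
denotes equality up to such constants.

\subsection{Joint moments on one square}
\label{subsec:joint}

We first note that the moments of the total mass are bounded uniformly over
admissible fields.

\begin{lemma}
\label{lem:total-mass}
Let $0<\Gamma<2$ and let $J\subset(-\infty,4/\Gamma^2)$ be compact. If $Y$ is
admissible with bound $B$, then
\[
 \EE(M_\gamma^Y)^q\le C(B,\Gamma,J),\qquad 0\le\gamma\le\Gamma,\quad q\in J.
\]
\end{lemma}

\begin{proof}
Take $\rho=2e^B$ in Proposition~\ref{prop:moments}. The covariance of $X^*$ is
nonnegative and dominates that of $Y$ near $\overline D\times\overline D$. For
small $\delta$, Proposition~\ref{prop:kahane} thus applies to $\gamma Y_\delta$
and $\Gamma X^*_\delta$. By Proposition~\ref{prop:existence},
$\EE F(M_\gamma^Y)\le\EE F(M_\Gamma^{X^*})$ for all convex Lipschitz $F$.

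Choose $q_-<0$ and $1<q_+<4/\Gamma^2$ with $J\subset[q_-,q_+]$. The convex function
$\Phi(t)=t^{q_-}+t^{q_+}$ is an increasing limit of finite maxima of its tangent
lines. Monotone convergence gives
$\EE(M_\gamma^Y)^q\le\EE\Phi(M_\gamma^Y)\le\EE\Phi(M_\Gamma^{X^*})<\infty$.
\end{proof}

If the average of $X$ over a square is subtracted and the square is rescaled to
$D$, the field is again admissible, with a bound independent of the square. The
dependence on the scale is thus carried by one Gaussian variable, which is the
same for all chaos parameters.

\begin{lemma}
\label{lem:joint}
Let $0<\Gamma<2$ and $0<\bar q<4/\Gamma^2$. There is $C=C(B_0,\Gamma,\bar q)$ such
that, for all $Q\in\mathcal D_\ell$, $\beta,\gamma\in[0,\Gamma]$, $q\in[0,\bar q]$
and $s\in[0,1]$,
\begin{equation}
 \EE\bigl[\mu_\beta(Q)^q\mu_\gamma(Q)^{-s}\bigr]
 \le C\ell^{(2+\beta^2/2)q-(2+\gamma^2/2)s-(q\beta-s\gamma)^2/2}.
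 \label{eq:joint}
\end{equation}
\end{lemma}

\begin{proof}
Write $Q=x_0+\ell D$ and $L=\log(1/\ell)$. The field
$\widetilde X(u)=X(x_0+\ell u)$ has covariance $L+\widetilde K$, where
$\widetilde K(u,v)=\log(1/|u-v|)+g_0(x_0+\ell u,x_0+\ell v)$. Put
\[
 Z=\int_D\widetilde X(u)\dd u,\qquad
 h(u)=\int_D\widetilde K(u,v)\dd v,\qquad
 \bar h=\int_Dh(u)\dd u.
\]
The function $h$ is continuous near $\overline D$ and is bounded on $\overline D$
in terms of $B_0$. Moreover,
\[
 \Var Z=L+\bar h,\qquad \Cov\bigl(\widetilde X(u)-Z,Z\bigr)=h(u)-\bar h.
\]

Set $a=q\beta-s\gamma$, and let $\PP'$ have density $e^{aZ}/\EE e^{aZ}$. By the
Cameron--Martin formula, under $\PP'$ the field
\[
 Y=\widetilde X-Z-a(h-\bar h)
\]
is centered Gaussian with covariance $\widetilde K(u,v)-h(u)-h(v)+\bar h$. It is
therefore admissible under $\PP'$, with a bound depending only on $B_0$. For
$u\in D$ and small $\delta$,
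\[
 X_{\ell\delta}(x_0+\ell u)=Y_\delta(u)+Z+O(1),\qquad
 \EE X_{\ell\delta}(x_0+\ell u)^2=\EE'Y_\delta(u)^2+L+O(1),
\]
where both errors are deterministic and bounded by $C$. Insert these relations in
\eqref{eq:gmc}. The measures $\PP$ and $\PP'$ are equivalent and so have the same
limits in probability. Hence Proposition~\ref{prop:existence} gives, almost surely,
\[
 \mu_t(Q)\asymp\ell^{2+t^2/2}e^{tZ}M_t^Y,\qquad t\in\{\beta,\gamma\}.
\]
The left side of \eqref{eq:joint} is consequently at most
\[
 C\ell^{(2+\beta^2/2)q-(2+\gamma^2/2)s}\;\EE e^{aZ}\;
 \EE'\bigl[(M_\beta^Y)^q(M_\gamma^Y)^{-s}\bigr].
\]
Here $\EE e^{aZ}=e^{a^2(L+\bar h)/2}\le C\ell^{-a^2/2}$. Fix $\theta>1$ with
$\theta\bar q<4/\Gamma^2$. H\"older's inequality with exponents $\theta$ and
$\theta/(\theta-1)$, followed by Lemma~\ref{lem:total-mass}, bounds the last factor
by $C$.
\end{proof}

Taking $q=0$ and $s=1$ shows that every dyadic square has positive mass almost
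surely. Taking $s=0$ and $\beta=\gamma$ recovers the familiar power law
\cite[Theorem~2.14]{RhodesVargas} as an upper bound. Summed over the squares, it
reads
\begin{equation}
 \EE S_\ell(q)\le C\ell^{(q-1)(2-\nu q)},\qquad\text{where}\quad
 S_\ell(q)=\sum_{Q\in\mathcal D_\ell}\mu_\gamma(Q)^q,
 \label{eq:cell-sums}
\end{equation}
uniformly in $0\le\gamma\le\Gamma$ and $0\le q\le\bar q$.

\subsection{The quadratic sum in a typical environment}
\label{subsec:quadratic}

For nonnegative random variables $V_\ell$ and real $\alpha$,
\begin{equation}
 \EE V_\ell\le C\ell^\alpha\ \text{ for all }\ell
 \quad\Longrightarrow\quad
 V_\ell\le\ell^{\alpha-o(1)}\ \text{ almost surely as }\ell\to0.
 \label{eq:borel-cantelli}
\end{equation}
This follows from the Borel--Cantelli lemma, since
$\PP(V_\ell>k^2\ell^\alpha)\le Ck^{-2}$ at $\ell=2^{-k}$. We use it for both
inequalities in the next lemma. Put
\[
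 \tau=2-2b(\nu)=2-\gamma^2+2(\gamma-1)_+^2,
\]
so that $\tau=2-\gamma^2$ for $\gamma\le1$ and $\tau=(2-\gamma)^2$ for $\gamma>1$.

\begin{lemma}
\label{lem:quadratic}
For each $0\le\gamma<2$, almost surely $S_\ell(2)=\ell^{\tau+o(1)}$ as $\ell\to0$.
\end{lemma}

\begin{proof}
For the upper bound, take $\Gamma=\gamma\vee1$ and $q=2/\Gamma$. Then $q\le2$ and
$q<4/\Gamma^2$. By \eqref{eq:cell-sums} and \eqref{eq:borel-cantelli}, almost
surely,
\[
 S_\ell(2)\le S_\ell(q)^{2/q}\le\ell^{(2/q)(q-1)(2-\nu q)-o(1)}=\ell^{\tau-o(1)}.
\]

For the lower bound, take $0<\beta<2$ and $0<p\le\frac12$ with
$1+p<4/(\beta\vee\gamma)^2$. H\"older's inequality gives
\begin{equation}
 M_\beta^{1+p}=\Bigl(\sum_{Q\in\mathcal D_\ell}\mu_\beta(Q)\Bigr)^{1+p}
 \le S_\ell(2)^pH_\ell,\qquad
 H_\ell=\sum_{Q\in\mathcal D_\ell}\frac{\mu_\beta(Q)^{1+p}}{\mu_\gamma(Q)^{2p}}.
 \label{eq:holder}
\end{equation}
By Lemma~\ref{lem:joint} with $q=1+p$ and $s=2p$,
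\[
 \EE H_\ell
 \le C\ell^{-2+(2+\beta^2/2)(1+p)-(4+\gamma^2)p-(\beta+p(\beta-2\gamma))^2/2}
 =C\ell^{-p\kappa},
\]
where
\[
 \kappa=2-\gamma^2+\frac{1+p}2(\beta-2\gamma)^2.
\]
Since $M_\beta>0$, \eqref{eq:borel-cantelli} and \eqref{eq:holder} imply
$S_\ell(2)\ge\ell^{\kappa+o(1)}$ almost surely. Along a sequence of such pairs with
$\beta\to2(\gamma\wedge1)$ and $p\to0$, we have $\kappa\to\tau$.
\end{proof}

\subsection{From dyadic squares to the connection kernel}
\label{subsec:cells}

From now on, $\ell=\ell(n)$ is the dyadic length with $r_n\le\ell<2r_n$. Then
$\ell\le1$ and $c^2\le n\ell^2<4c^2$.

\begin{lemma}
\label{lem:cells}
With an absolute constant $C$, almost surely for all $n\ge1$,
\[
 I_n(p)\le Cn^{1+p}S_\ell(1+p)\quad(-1\le p\le2),\qquad
 I_n(1)\ge e^{-8}n^2S_\ell(2).
\]
\end{lemma}

\begin{proof}
Let $Q_i=\ell(i+D)$ and $y_i=n\mu_\gamma(Q_i\cap D)$ for $i\in\Z^2$. The weights
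$w_i=\exp\{-(\norm i_\infty-1)_+^2\}$ are summable, and for $x\in Q_i\subset D$,
\[
 e^{-8}y_i\le\lambda_n(x)\le(w*y)_i.
\]
The left inequality proves the second assertion and the case $p\le0$ of the first.
For $p>0$, the inequalities of H\"older and Young give
\[
 I_n(p)\le\sum_iy_i(w*y)_i^p\le\norm y_{1+p}\norm{w*y}_{1+p}^p
 \le\norm w_1^p\sum_iy_i^{1+p}.\qedhere
\]
\end{proof}

\subsection{An exponential moment of the degree statistic}
\label{subsec:degree}

The next bound accounts for the median and for the random denominator of $T_D$ at
the same time. Define
\[
 V_\ell(p)=1+M_\gamma+M_\gamma^{-2}+\ell^{-(2-\nu)p}S_\ell(1+p).
\]

\begin{lemma}
\label{lem:degree}
There is $C=C(c)$ such that, for $0\le\gamma<2$, $n\ge1$ and $|p|\le1$,
\begin{equation}
 \EE\bigl[n^{p(T_D(G_n)-\nu)/4}\bigm|\mu_\gamma\bigr]\le CV_\ell(p).
 \label{eq:degree}
\end{equation}
\end{lemma}

\begin{proof}
Put $T=T_D(G_n)$, $U=(N_n\vee2)/n$ and $R=(1+m_n)n^{-\nu/2}$. The definition
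\eqref{eq:statistics} says that $n^{T-\nu}=R^2U^{-T}$. Since $0\le1+pT/2\le2$,
\begin{equation}
 n^{p(T-\nu)/4}=\bigl(UR^p\cdot U^{-1-pT/2}\bigr)^{1/2}\le UR^p+1+U^{-2}.
 \label{eq:pathwise}
\end{equation}
Given $\mu_\gamma$, the count $N_n$ is Poisson with mean $nM_\gamma$, so
\eqref{eq:poisson-moments} gives $\EE(U^{-2}\mid\mu_\gamma)\le3M_\gamma^{-2}$.

At least half of the vertices have $d_v\ge m_n$, and at least half have
$d_v\le m_n$. Also $m_n=0$ when $N_n\le1$. For either sign of $p$, it follows that
\[
 (N_n\vee2)(1+m_n)^p\le2+2\sum_v(1+d_v)^p.
\]
Using \eqref{eq:degree-sum}, Lemma~\ref{lem:cells} and $1+\nu p/2\ge0$, we obtain
\begin{align*}
 \EE(UR^p\mid\mu_\gamma)
 &\le2n^{-1-\nu p/2}\bigl(1+nM_\gamma\one\{p>0\}+I_n(p)\bigr)\\
 &\le2+2M_\gamma+Cn^{(2-\nu)p/2}S_\ell(1+p).
\end{align*}
As $n\asymp\ell^{-2}$, this proves \eqref{eq:degree}.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:single}}
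\label{subsec:final}

We begin with the edges. Fix a realization of $\mu_\gamma$ satisfying the
conclusions of Lemmas~\ref{lem:quadratic} and~\ref{lem:cells}. Then
\[
 e_n\asymp n^2S_\ell(2)=n^{1+b(\nu)+o(1)}\longrightarrow\infty,\qquad
 I_n(2)\le Cn^3S_\ell(3)\le Cn^3S_\ell(2)^{3/2}\le Ce_n^{3/2}.
\]
By \eqref{eq:edge-variance}, $\Var(E_n\mid\mu_\gamma)=o(e_n^2)$. Chebyshev's
inequality gives $E_n/e_n\to1$ and $N_n/n\to M_\gamma>0$ in conditional
probability. Taking logarithms proves the first limit in \eqref{eq:main-limits}.

For the degrees, fix $0<\bar\nu<2$ and put $\Gamma=\sqrt{2\bar\nu}$ and
$p_0=1-\bar\nu/2$. Then $1+p_0<(1-p_0)^{-1}=4/\Gamma^2$.
Lemma~\ref{lem:total-mass} and \eqref{eq:cell-sums} with $q=1+p$ give
\begin{equation}
 \EE V_\ell(p)\le C\ell^{-\nu p^2},\qquad|p|\le p_0,\quad0\le\nu\le\bar\nu.
 \label{eq:mean-v}
\end{equation}
Here and below, $C$ depends only on $B_0,c,\bar\nu$. For $0<p\le p_0$ and
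$\epsilon>0$, Lemma~\ref{lem:degree} and Markov's inequality give
\begin{equation}
 \PP\bigl(|T_D(G_n)-\nu|>\epsilon\bigm|\mu_\gamma\bigr)
 \le Cn^{-p\epsilon/4}\bigl(V_\ell(p)+V_\ell(-p)\bigr).
 \label{eq:conditional-tail}
\end{equation}
By \eqref{eq:borel-cantelli} and \eqref{eq:mean-v}, almost surely the right side is
at most $n^{-p\epsilon/4+\nu p^2/2+o(1)}$ for all rational $p\in(0,p_0]$ and all
$\epsilon>0$. This tends to zero when $p<\epsilon/4$. Since $\bar\nu<2$ is
arbitrary, the second limit in \eqref{eq:main-limits} follows.

For the uniform bounds, note that $|\widehat\nu_n-\nu|\le|T_D(G_n)-\nu|$ when
$\nu\le\bar\nu$. Let $\epsilon\le\epsilon_0:=4\bar\nu p_0$, choose
$p=\epsilon/(4\bar\nu)$, and take expectations in \eqref{eq:conditional-tail}. By
\eqref{eq:mean-v},
\[
 \PP_{\nu,n}\bigl(|T_D(G_n)-\nu|>\epsilon\bigr)
 \le Cn^{-p\epsilon/4+\bar\nu p^2/2}=Cn^{-\epsilon^2/(32\bar\nu)},
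\]
which gives \eqref{eq:main-tail}. Finally, for $n\ge e$, apply \eqref{eq:degree}
and \eqref{eq:mean-v} with $p=\pm p_0/\sqrt{\log n}$. Since $t^2\le e^t+e^{-t}$,
\[
 \frac{p_0^2\log n}{16}\,\EE_{\nu,n}|T_D(G_n)-\nu|^2\le Ce^{\bar\nu p_0^2/2},
\]
which gives \eqref{eq:main-risk}.\qed

\end{document}
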